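# Functional limits and Strassen's law for general branching processes, with sharp conditions for Nerman's martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all functional scaling limits of the tail of Nerman's martingale and give a necessary and sufficient condition for such a limit to exist. We show that the law of the iterated logarithm for this martingale holds, in Strassen's functional form, if and only if the variance is finite. We then extend the functional central limit theorem and the law of the iterated logarithm to general branching processes counted with characteristics of locally bounded variation, including the case of roots on the critical line.

## 1. Setting and previous results

The individuals $u$ of a general (Crump–Mode–Jagers) branching process have i.i.d. life histories $\omega_u$. The life history determines a point process $\xi_u$ on $(0,\infty)$, the ages at which $u$ has children. The ancestor is born at time $0$. Write $T(u)$ for the birth time of $u$, $|u|$ for its generation, and $N(t)$ for the number of births in $[0,t]$. Sums over $u$ run over individuals that are born. Put
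$$\mu=\mathbb E\xi,\qquad m(z)=\int e^{-zx}\mu(dx),\qquad \nu=\sum_{n\ge0}\mu^{*n}.$$
Throughout we assume:

**(H)** The measure $\mu$ is non-lattice, $m(\alpha)=1$ for some $\alpha>0$, and $\beta:=\int xe^{-\alpha x}\mu(dx)<\infty$. The centred variable $Y:=\int e^{-\alpha x}\xi(dx)-1$ satisfies $\mathbb E[Y\log^+Y]<\infty$.

Set $\kappa=1/(\alpha\beta)$ and $\sigma^2=\mathbb EY^2\in[0,\infty]$. Let $\mathcal C_t$ be the set of individuals born after $t$ whose parents were born by time $t$. *Nerman's martingale* is
$$W_t=\sum_{u\in\mathcal C_t}e^{-\alpha T(u)}\quad(t\ge0),\qquad W_t=1\quad(t<0).$$
It is classical [N, G] that
$$W_t\to W\ \text{ a.s.},\qquad \mathbb EW=1,\qquad e^{-\alpha t}N(t)\to\kappa W\ \text{ in }L^1. \tag{1.1}$$
Moreover, $\{W>0\}$ coincides a.s. with the survival event $\mathcal S$. Without the last condition in (H), $W=0$ a.s. By (1.1), $\nu[0,t]=\mathbb EN(t)\le Ce^{\alpha t}$.

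A *characteristic* is a càdlàg process $\varphi$ on $\mathbb R$ determined by the life history. We write $Z_t^\varphi=\sum_u\varphi_u(t-T(u))$.

The best previous results known to me are the following.

* Iksanov, Kolesko and Meiners [IKM21] proved that if $0<\sigma<\infty$, then $(e^{\alpha t/2}(W-W_{t+s}))_s$ converges in law to $(\sigma\sqrt{\kappa W}B(e^{-\alpha s}))_s$, where $B$ is an independent Brownian motion. They proved a scalar law of the iterated logarithm (LIL) under the additional assumption that, for some nonincreasing integrable $g>0$,
$$\mathbb E\sup_{t\ge0}\frac1{g(t)}\int_{(t,\infty)}e^{-\alpha x}\xi(dx)<\infty. \tag{A5}$$
* The same authors [IKM24] proved a central limit theorem for $Z_t^\varphi$ at a single time $t$, under second moment conditions. It has been extended to characteristics depending on descendants [BC] and to finitely many types [KKM]. For the lattice case see also [J18].
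* Functional limit theorems and LILs are known for Markov branching processes; see [J04] and [A, HRS, HY].
* Sufficient conditions for stable fluctuations are known for martingales indexed by generations [H, IKM19].

## 2. Results

Convergence in law of processes refers to the $J_1$ topology. We write $F_t\Rightarrow F$ *stably* if $(F_t,\zeta)\Rightarrow(F,\zeta)$ for every random variable $\zeta$ on the original probability space. The processes $L$ and $G$ in the limits below are independent of that space.

We write $F_t\rightsquigarrow K$ if, almost surely, every sequence $t_n\to\infty$ has a subsequence along which $F_{t_n}$ converges locally uniformly, and the set of all such limits is $K$. Put
$$\ell(t)=\sqrt{2\log(e+t^+)},\qquad \mathcal K=\Big\{y\mapsto\int_0^yh:\ \int_0^\infty h^2\le1\Big\}.$$
Let $S_n$ be a random walk with steps distributed as $Y$.

**Theorem 1 (Nerman's martingale).** *Suppose that $Y$ is not a.s. zero.*

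*(a) The following are equivalent.*

1. *For some deterministic $a(t)>0$, the process $((W-W_{t+s})/a(t))_{s\in\mathbb R}$ converges in law, as $t\to\infty$, to a process that is not a.s. constant in $s$.*
2. *$Y$ lies in the domain of attraction of a $p$-stable law for some $p\in(1,2]$.*

*In that case, choose a regularly varying $b$ and a $p$-stable Lévy process $L$ with $S_n/b(n)\Rightarrow L(1)$. Then $a(t)$ is necessarily asymptotic to a multiple of $e^{-\alpha t}b(e^{\alpha t})$, and stably*
$$\Big(\frac{e^{\alpha t}}{b(e^{\alpha t})}(W-W_{t+s})\Big)_s\Rightarrow\Big(\Big(\frac{\kappa W}{p-1}\Big)^{1/p}L\big(e^{-(p-1)\alpha s}-\big)\Big)_s. \tag{2.1}$$

*(b) Whether $\sigma$ is finite or infinite,*
$$\limsup_{t\to\infty}\frac{e^{\alpha t/2}|W-W_t|}{\ell(t)}=\sigma\sqrt{\kappa W}\qquad\text{a.s. on }\mathcal S.$$
*If $\sigma<\infty$, then*
$$\Big(\frac{e^{\alpha t/2}(W-W_{t+s})}{\ell(t)}\Big)_s\rightsquigarrow\big\{s\mapsto\sigma\sqrt{\kappa W}f(e^{-\alpha s}):f\in\mathcal K\big\}.$$

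In particular, the Gaussian functional limit of [IKM21] occurs under some normalisation if and only if $\mathbb E[Y^2;|Y|\le x]$ is slowly varying. Part (b) removes (A5) from their LIL, makes it functional, and proves its converse.

Condition (A5) does not follow from the other assumptions. Let $\mathbb P(X=2^k)=c2^{-k}k^{-2}$ for $k\ge1$. Give each individual $\lfloor e^X/2\rfloor$ children at age $X$, and add an independent Poisson process on $(0,1)$ whose rate makes $m(1)=1$. Then (H) holds and $0<\sigma<\infty$. Condition (A5) would make both $\sum 2^{-k}k^{-2}/g(2^{k-1})$ and $\sum2^kg(2^{k-1})$ finite, which is impossible by Cauchy–Schwarz.

We turn to general characteristics. For $j\in\mathbb Z$, let $|f|_j$ be the supremum of $|f|$ on $[j,j+1]$ plus the total variation of $f$ there. Call a characteristic $\chi$ *admissible* if $\mathbb E\chi(x)=0$ for all $x$ and
$$\sum_{j\in\mathbb Z}e^{-\alpha j/2}\,\ell(-j)\,\big(\mathbb E|\chi|_j^2\big)^{1/2}<\infty. \tag{2.2}$$
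The terms of $Z^\chi_t$ are then orthogonal, with total variance $\int\mathbb E\chi(t-x)^2\nu(dx)<\infty$. So the series converges unconditionally in $L^2$.

Let $\mathbb H$ be the Hilbert space of functions $g(x,\omega)$ with $\|g\|^2=\int_{\mathbb R}\mathbb Eg(x)^2dx<\infty$. Define
$$X^\chi(t)=e^{-\alpha t/2}Z_t^\chi,\qquad \psi_s(x)=e^{-\alpha(s-x)/2}\chi(s-x),\qquad \mathcal K_\chi=\{s\mapsto\langle\psi_s,g\rangle:\|g\|\le1\}.$$
Let $G^\chi$ be the centred stationary Gaussian process with covariance $\langle\psi_s,\psi_{s'}\rangle$.

**Theorem 2 (centred characteristics).** *Let $\sigma<\infty$ and let $\chi$ be admissible. Then $X^\chi$ has a càdlàg version, $G^\chi$ has a continuous version, and*
$$X^\chi(t+\cdot)\Rightarrow\sqrt{W/\beta}\;G^\chi\ \text{ stably},\qquad X^\chi(t+\cdot)/\ell(t)\rightsquigarrow\sqrt{W/\beta}\;\mathcal K_\chi. \tag{2.3}$$
*In particular, almost surely,*
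$$\limsup_{t\to\infty}\frac{\pm Z_t^\chi}{\sqrt{2e^{\alpha t}\log t}}=\Big(\frac W\beta\int e^{-\alpha x}\,\mathbb E\chi(x)^2\,dx\Big)^{1/2}.$$

For characteristics that are not centred we assume:

**(H′)** The measure $\mu$ is absolutely continuous, and $\int e^{-\vartheta x}\xi(dx)\in L^2$ for some $\vartheta\in(0,\alpha/2)$. Further, $\varphi=f+\chi_0$, where $\chi_0$ is admissible and $f$ is deterministic with $\sum_j(e^{-\vartheta j}+e^{-\alpha j})|f|_j<\infty$.

The condition on $\varphi$ covers, for example, the number of births and the number of living individuals in an age interval $[a,b)$, for any lifetime law.

Under (H′), the equation $m(\lambda)=1$ has finitely many roots with $\operatorname{Re}\lambda\ge\alpha/2$. For these roots put $\pi_\lambda(x)=\operatorname{Res}_{z=\lambda}\,e^{zx}/(1-m(z))$, and define
$$M=\nu*f,\qquad P=\sum_{\operatorname{Re}\lambda>\alpha/2}\pi_\lambda*f,\qquad Q=\sum_{\operatorname{Re}\lambda=\alpha/2}\pi_\lambda*f,\qquad\tilde\xi=\xi-\mu,$$
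$$H(t)=Q(t)+\lim_{n\to\infty}\sum_{|u|=n}P(t-T(u)),\qquad F(t)=e^{-\alpha t/2}\big(Z_t^\varphi-H(t)\big).$$
As in [IKM24], the centring $H$ is a finite random linear combination of functions $t^ke^{\lambda t}$.

Let $\Theta=\{\gamma\in\mathbb R:m(\alpha/2+i\gamma)=1\}$. If $\tilde\xi*Q$ is not a.s. zero, write
$$(\tilde\xi*Q)(x)=e^{\alpha x/2}\sum_{\gamma\in\Theta}\sum_{l=0}^dx^le^{i\gamma x}\eta^{\gamma,l},\qquad v_\gamma=\frac{\mathbb E|\eta^{\gamma,d}|^2}{(2d+1)\beta},$$
with $d$ chosen so that $v:=\sum_\gamma v_\gamma>0$.

**Theorem 3 (general characteristics).** *Assume (H′).*

*(a) Suppose that $\tilde\xi*Q=0$ a.s., as happens when $\Theta=\emptyset$. Then $\chi=\chi_0+\tilde\xi*(M-P)$ is admissible, and (2.3) holds with $F$ in place of $X^\chi$.*

*(b) Otherwise $t^{-d-1/2}F(t+\cdot)\Rightarrow\sqrt W\,G$ stably, where $G$ is centred Gaussian with covariance $\sum_\gamma v_\gamma\cos(\gamma(s-s'))$. Moreover,*
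$$\limsup_{t\to\infty}\frac{\pm F(t)}{\sqrt{2t^{2d+1}\log\log t}}=\sqrt{vW}\qquad\text{a.s.}$$

Theorems 2 and 3 give the functional and almost sure counterparts of the central limit theorem in [IKM24]. Their path regularity assumptions, and the moment condition in (H′), are stronger than those needed there at a single time. Lattice and multi-type processes are not treated here.

**Method.** We enumerate individuals in order of birth, a device of Nerman [N]. This expresses the martingale, and processes counted with centred step characteristics, through an ordinary random walk observed at the times $N(t)$. Lemma 5 recovers the whole walk from these observations and yields the converses. Proposition 7 passes from step characteristics to general ones, following the usual approximation scheme for the LIL in Banach spaces [LT]. The reduction to centred characteristics in Section 7 is an idea of [IKM24].

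## 3. Birth order

List the individuals as $u_1,u_2,\dots$ in order of birth, breaking ties by a fixed rule. Put $T_n=T(u_n)$ and $\omega_n=\omega_{u_n}$. If the population is exhausted, set $T_n=\infty$ and use fresh independent life histories. A subscript $n$ on a function of the life history means evaluation at $\omega_n$.

The individual $u_n$ is determined by $\omega_1,\dots,\omega_{n-1}$ and differs from its predecessors. Hence the $\omega_n$ are i.i.d., $T_n$ is predictable for $\mathcal A_n=\sigma(\omega_1,\dots,\omega_n)$, and $N(t)$ is a stopping time.

Take $S_n=Y_1+\dots+Y_n$. Then
$$W_t=1+\sum_{n\le N(t)}e^{-\alpha T_n}Y_n,\qquad\text{that is,}\qquad dW_t=e^{-\alpha t}\,dS_{N(t)}. \tag{3.1}$$
Write $\mathbb E_t$ for conditional expectation given $\mathcal H_t=\mathcal A_{N(t)}$. Given $\mathcal H_t$, the subtrees rooted in $\mathcal C_t$ are independent copies of the whole process. A superscript $(u)$ denotes a quantity computed in the subtree of $u$.

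**Lemma 4.** *Almost surely, $\liminf_t e^{-\alpha t}N(t)\ge\kappa W$. If $\sigma<\infty$, then $e^{-\alpha t}N(t)$ is bounded in $L^2$ and converges a.s. to $\kappa W$.*

*Proof.* Suppose first that $\sigma<\infty$, and let $n(t)=\mathbb EN(t)$. Revealing one generation at a time decomposes $N(t)-n(t)$ into the martingale differences $\sum_{|u|=k}((\xi_u-\mu)*n)(t-T(u))$. Since $|((\xi-\mu)*n)(x)|\le Ce^{\alpha x}(Y+2)$,
$$\operatorname{Var}N(t)\le Ce^{2\alpha t}\sum_km(2\alpha)^k\le Ce^{2\alpha t}.$$

Now assume only (H). Let
$$D_t=\sum_{u\in\mathcal C_t}e^{-\alpha T(u)}1_{\{T(u)>2t\}}.$$
For $t\in[2^k,2^{k+1}]$, each individual counted in $D_t$ has a parent born by time $2^{k+1}$, who bore it at an age exceeding $2^k$. Therefore
$$\mathbb E\sup_{2^k\le t\le2^{k+1}}D_t\le\int_{[0,2^{k+1}]}e^{-\alpha x}\nu(dx)\int_{(2^k,\infty)}e^{-\alpha x}\mu(dx)\le C2^k\int_{(2^k,\infty)}e^{-\alpha x}\mu(dx).$$
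This is summable because $\beta<\infty$. So $D_t\to0$ a.s.

Fix $K<\infty$, or $K=\infty$ if $\sigma<\infty$. Let $\zeta(t)=\min(e^{-\alpha t}N(t),K)$. This is bounded in $L^2$, and $\mathbb E\zeta(t)\to h_K:=\mathbb E\min(\kappa W,K)$ by (1.1). Put
$$A_t=\sum_{u\in\mathcal C_t}e^{-\alpha T(u)}\zeta^{(u)}(3t-T(u)).$$
Since $D_t\to0$, we have $\mathbb E_tA_t\to h_KW$ a.s. Also
$$\mathbb E(A_t-\mathbb E_tA_t)^2\le C\,\mathbb E\sum_{u\in\mathcal C_t}e^{-2\alpha T(u)}\le Ce^{-\alpha t}.$$
Hence $A_t\to h_KW$ a.s. along each lattice $\delta\mathbb N$.

We have $e^{-3\alpha t}(N(3t)-N(t))\ge A_t$, with equality if $K=\infty$. Further, $e^{-3\alpha t}N(t)\to0$ a.s. along lattices, and $h_K\uparrow\kappa$. Both limit assertions follow from the monotonicity of $N$ on letting $\delta\downarrow0$. ∎

Simultaneous births hide some values of $S_n$ from the martingale. The next lemma controls them. Let $t_1<t_2<\cdots$ be the distinct birth times, let $n_k=N(t_k)$ and $n_0=0$, and put
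$$\Delta_k=|S_{n_k}-S_{n_{k-1}}|,\qquad\Delta_k^*=\max_{n_{k-1}\le n\le n_k}|S_n-S_{n_{k-1}}|.$$
After extinction put $t_k=\infty$ and $n_k=n_{k-1}$.

**Lemma 5.** *Let $x_k\in(0,\infty]$ be $\mathcal A_{n_{k-1}}$-measurable. Then*
$$\mathbb P(\exists k:\Delta_k^*>30x_k)\le10\,\mathbb P(\exists k:\Delta_k>x_k).$$
*Almost surely, if $\Delta_k\le x_k$ eventually, then $\Delta^*_k\le30x_k$ eventually.*

*Proof.* Montgomery-Smith's inequality [M] states that, for any i.i.d. steps,
$$\mathbb P\big(\max_{j\le n}|S_j|>30x\big)\le9\,\mathbb P(|S_n|>x).$$
Nobody gives birth at age zero, so $t_k$ and $n_k$ are $\mathcal A_{n_{k-1}}$-measurable. Thus
$$\mathbb P(\Delta_k^*>30x_k\mid\mathcal A_{n_{k-1}})\le9\,\mathbb P(\Delta_k>x_k\mid\mathcal A_{n_{k-1}}).$$
The conditional Borel–Cantelli lemma gives the second assertion. For the first, let $\tau$ be the first $k$ with $\Delta_k>x_k$. The probability in question is at most
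$$\mathbb P(\tau<\infty)+\sum_k\mathbb P(\tau\ge k,\ \Delta_k^*>30x_k)\le\mathbb P(\tau<\infty)+9\sum_k\mathbb P(\tau=k).\qquad∎$$

We use two standard facts.

* **(F1)** If the row sums of a row-wise i.i.d. array with diverging row lengths converge in law, then the partial sum processes converge to the corresponding Lévy process [K, Chapters 15–16]. For a single i.i.d. sequence with a diverging normalisation, the convergence is stable with an independent limit, since finitely many steps do not affect it.
* **(F2)** Composition $(f,y)\mapsto f\circ y$, with $y$ nondecreasing, is $J_1$-continuous at every pair for which $f$ is continuous, or $y$ is continuous and strictly increasing [Wh, Theorem 3.1].

## 4. Proof of Theorem 1, except (b) for finite variance

### 4.1 Sufficiency in (a)

Since $p>1$ and $\mathbb EY=0$, the walk needs no centring, and $b$ is regularly varying with index $1/p$. Put $b_t=b(e^{\alpha t})$ and $\Sigma_t(x)=S_{N(t+x)}/b_t$.

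By (1.1) and monotonicity, $e^{-\alpha t}N(t+x)\to\kappa We^{\alpha x}$ locally uniformly in probability. On extinction, $\Sigma_t\to0$ uniformly. So (F1) and (F2) give
$$\Sigma_t\Rightarrow\big(L(\kappa We^{\alpha x})\big)_x\quad\text{stably}. \tag{4.1}$$

The standard truncated moment bounds in a domain of attraction are
$$n\mathbb E[Y^2;|Y|\le b(n)]\le Cb(n)^2,\qquad n\mathbb E[|Y|;|Y|>b(n)]\le Cb(n).$$
Truncating at $b_t$ and applying Wald's identities gives, for large $t$,
$$\mathbb E|S_{N(t)}|\le\big(\mathbb EN(t)\,\mathbb E[Y^2;|Y|\le b_t]\big)^{1/2}+2\,\mathbb EN(t)\,\mathbb E[|Y|;|Y|>b_t]\le Cb_t.$$
Fix $q\in(1/p,1)$. Potter's bound yields $\mathbb E|\Sigma_t(x)|\le Ce^{q\alpha x}$ for $x\ge0$ and large $t$. We may therefore integrate (3.1) by parts up to infinity:
$$\frac{e^{\alpha t}}{b_t}(W-W_{t+s})=-e^{-\alpha s}\Sigma_t(s)+\alpha\int_s^\infty e^{-\alpha x}\Sigma_t(x)\,dx.$$
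With the upper limit replaced by $K$, the right side is a $J_1$-continuous function of $\Sigma_t$. The error has mean $O(e^{-(1-q)\alpha K})$, uniformly in large $t$, and the same bound holds for the limit in (4.1). Hence the left side converges stably to
$$\int_{(s,\infty)}e^{-\alpha x}\,d_xL(\kappa We^{\alpha x}).$$
Given $W$, this process has independent increments and vanishes at $s=\infty$. The integral over $(s,s']$ has the law of
$$\Big(\kappa W\int_s^{s'}\alpha e^{-(p-1)\alpha x}dx\Big)^{1/p}L(1).$$
This proves (2.1).

### 4.2 Necessity in (a)

Suppose that $R_t(s)=(W-W_{t+s})/a(t)$ converges in law to a process $R$ that is not a.s. constant. After shifting the argument of $a$, we may assume that $R$ is a.s. continuous at $0$ and not a.s. constant on $[0,\infty)$. Put
$$b_t=e^{\alpha t}a(t),\qquad S'_j=S_{N(t)+j}-S_{N(t)},\qquad N'(x)=N(t+x)-N(t).$$
The walk $S'$ is a copy of $S$ independent of $\mathcal H_t$. By (3.1), for $x\ge0$,
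$$\Sigma'_t(x):=\frac{S'_{N'(x)}}{b_t}=R_t(0)-e^{\alpha x}R_t(x)+\alpha\int_0^xe^{\alpha s}R_t(s)\,ds.$$
Thus $\Sigma'_t$ converges in law to a process $\Sigma$. Inverting the relation gives $R(0)-R(s)=\int_{(0,s]}e^{-\alpha x}d\Sigma(x)$, with the integral defined by parts. So $\Sigma$ is not a.s. zero.

*Step 1: tightness of the walk.* Fix $x>0$. The variables $\sup_{[0,x]}|\Sigma'_t|$ are tight as $t\to\infty$, and hence so is the largest jump of $\Sigma'_t$ on $[0,x]$. Apply Lemma 5 with $x_k=Kb_t$ if $t<t_k\le t+x$, and $x_k=\infty$ otherwise. It shows that $\max_{j\le N'(x)}|S'_j|/b_t$ is tight. By independence,
$$\mathbb P\big(|S_{\lfloor e^{\alpha t}\rfloor}|>Kb_t\big)\,\mathbb P(\mathcal C_t\ne\emptyset)\le\mathbb P\big(\mathcal C_t\neq\emptyset,\ N'(x)<e^{\alpha t}\big)+\mathbb P\Big(\max_{j\le N'(x)}|S'_j|>Kb_t\Big).$$
The events $\{\mathcal C_t\ne\emptyset\}$ decrease to $\mathcal S$. So the first term on the right has upper limit at most $\mathbb P(0<\kappa W(e^{\alpha x}-1)\le1)$, which is small for large $x$. Hence $S_{\lfloor e^{\alpha t}\rfloor}/b_t$ is tight.

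*Step 2: uniqueness of the limit.* Take a sequence $t\to\infty$ along which these variables converge in law. By (F1), $S'_{\lfloor e^{\alpha t}\cdot\rfloor}/b_t$ converges to a Lévy process $\tilde L$. Write $\mathbb Ee^{i\theta\tilde L(y)}=e^{y\Psi(\theta)}$.

The variable $W_t$ is independent of $S'$, and $e^{-\alpha t}N'(x)-\kappa W_t(e^{\alpha x}-1)\to0$ in probability. Since $\tilde L$ is a.s. continuous at an independent time,
$$\mathbb Ee^{i\theta\Sigma(x)}=\mathbb E\exp\big(\kappa W(e^{\alpha x}-1)\Psi(\theta)\big)$$
for all $x$ outside the countable set of fixed discontinuities of $\Sigma$. Let $x\downarrow0$ outside this set. Since $\mathbb EW=1$, dominated convergence gives
$$\Psi(\theta)=\lim_{x\downarrow0}\frac{\mathbb Ee^{i\theta\Sigma(x)}-1}{\kappa(e^{\alpha x}-1)}.$$
So $\Psi$ does not depend on the sequence, and $\Psi\not\equiv0$. Consequently $S_{\lfloor e^{\alpha t}\rfloor}/b_t\Rightarrow\tilde L(1)$ as $t\to\infty$, and the limit is not zero.

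*Step 3: identification.* Suppose that $\tilde L(1)$ is a constant $c\ne0$. Then $b_{t+s}/b_t\to e^{\alpha s}$, so $a(t+s)/a(t)\to1$. Hence $R(s)$ has the law of $R(0)$ at every a.s. continuity point $s$, and the differences $R(0)-R(s)$ at such points form a tight family. But $\Sigma'_t(x)\to c\kappa W(e^{\alpha x}-1)$ locally uniformly in probability, so $R(0)-R(s)$ has the law of $c\alpha\kappa Ws$. This is a contradiction.

Thus $\tilde L(1)$ is a nondegenerate limit of scaled i.i.d. sums without centring, so it is strictly $p$-stable. Since $\mathbb E|Y|<\infty$, we have $p\ge1$. Since $Y\ge-1$, the process $\tilde L$ has no negative jumps. This excludes $p=1$, because a strictly 1-stable law has a symmetric Lévy measure. Finally, convergence of types shows that $b_t/b(e^{\alpha t})$ tends to a positive constant. ∎

### 4.3 Part (b) when $\sigma=\infty$

Work on the event that $\mathcal S$ occurs and $W-W_t=O(e^{-\alpha t/2}\ell(t))$. Integrating (3.1) by parts gives $S_{N(t)}=O(e^{\alpha t/2}\ell(t))$. Apply Lemma 5 with $x_k=Ke^{\alpha t_k/2}\ell(t_k)$, for every integer $K\ge1$. It gives
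$$\max_{n\le N(t)}|S_n|=O(e^{\alpha t/2}\ell(t)).$$
By Lemma 4, $\liminf e^{-\alpha t}N(t)>0$. Hence $S_n=O(\sqrt{n\log\log n})$. By Strassen's converse to the LIL [S66], this has probability zero when $\mathbb EY^2=\infty$. ∎

## 5. A maximal inequality

From now on $\sigma<\infty$. By (3.1), $W_t$ is then bounded in $L^2$.

**Lemma 6.** *Let $f_1,\dots,f_n$ be càdlàg functions on a compact interval. Suppose that the supremum norm and the total variation of $f_i$ are both at most $\gamma_i$. Put $A^2=\sum\gamma_i^2$ and $D^2=\sup_t\sum f_i(t)^2$. For independent random signs $\varepsilon_i$,*
$$\mathbb E\sup_t\Big|\sum\varepsilon_if_i(t)\Big|\le C\sqrt{AD}\le CA.$$

*Proof.* Let $h(t)$ be the sum over $i$ of $\gamma_i$ times the variation of $f_i$ up to $t$. Then $0\le h\le A^2$ and $\sum_i(f_i(t)-f_i(s))^2\le|h(t)-h(s)|$. So the vectors $(f_i(t))_i$, together with the origin, are covered by $2+A^2/x^2$ Euclidean balls of radius $x$. Dudley's entropy bound [LT, Chapter 11] gives the estimate
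$$C\int_0^D\sqrt{\log(2+A^2/x^2)}\,dx\le C\int_0^D\sqrt{A/x}\,dx\le C\sqrt{AD}.\qquad∎$$

We also use the following case of the Fuk–Nagaev inequality of Einmahl and Li [EL, Theorem 4 in the arXiv version]. Let $f_i$ be independent centred càdlàg processes, let $U=\|\sum f_i\|_\infty$, and suppose that $\sup_t\sum\mathbb Ef_i(t)^2\le\Lambda^2$. Then
$$\mathbb P(U>2\mathbb EU+x)\le e^{-x^2/(3\Lambda^2)}+Cx^{-3}\sum\mathbb E\|f_i\|_\infty^3 . \tag{5.1}$$
Their result is stated for separable Banach spaces, with an absolute constant $C$. Apply it to finite sets of times and pass to the limit.

Call $\chi$ *local* if it is centred, vanishes outside $[0,1)$, and its total variation $V$ on $\mathbb R$ lies in $L^2$. For $q\in\mathbb N$ put $\chi^{[q]}(x)=\chi(\lfloor qx\rfloor/q)$.

**Proposition 7.** *There is a constant $C$, depending only on the law of $\xi$, such that every local $\chi$ satisfies*
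$$\mathbb E\sup_{t\in\mathbb R}\frac{|X^\chi(t)|}{\ell(t)}\le C\|V\|_2,\qquad\sup_{k\in\mathbb Z}\mathbb E\sup_{[k,k+1]}|X^\chi|\le C\|V\|_2 . \tag{5.2}$$
*Moreover, for $\tilde\chi=\chi-\chi^{[q]}$,*
$$\limsup_{t\to\infty}\frac{|X^{\tilde\chi}(t)|}{\ell(t)}\le C\|V\|_2\sqrt{W/q}\ \text{ a.s.},\qquad\limsup_{k\to\infty}\mathbb E\sup_{[k,k+1]}|X^{\tilde\chi}|\le C\|V\|_2\,q^{-1/4}. \tag{5.3}$$

*Proof.* Normalise so that $\|V\|_2=1$. Let $\Gamma=\sum_{n\le N(2)}V_n$. Wald's identity and Lemma 4 give $\mathbb E\Gamma^2\le C$. Since $Z_t^\chi=0$ for $t<0$ and $|Z^\chi_t|\le\Gamma$ for $t\le1$, it suffices to consider $t\ge1$.

*Step 1: independent summands.* Fix an integer $k\ge0$. Put $r=e^{\alpha k/2}$, and let $\|\cdot\|_\infty$ be the supremum norm on $[k+1,k+2]$. Only individuals born in $(k,k+2]$ contribute to $Z^\chi_t$ on this interval. So there
$$Z_t^\chi=\sum_{u\in J}f_u(t),\qquad J=\{u\in\mathcal C_k:T(u)\le k+2\},\qquad f_u(t)=Z^{\chi,(u)}_{t-T(u)}.$$
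We have $|J|\le e^{2\alpha}r^2W_k$. Given $\mathcal H_k$, the $f_u$ are independent and centred. Their supremum norms and variations are bounded by the i.i.d. variables $\Gamma^{(u)}$. Set
$$\Lambda_k^2=r^{-2}\Big\|\sum_J\mathbb E_kf_u^2\Big\|_\infty\le CW_k,\qquad D_k^2=r^{-2}\Big\|\sum_Jf_u^2\Big\|_\infty.$$
Since $\mathbb E\,r^{-2}\sum_J(\Gamma^{(u)})^2\le C$, symmetrisation, Lemma 6 and Hölder's inequality give
$$r^{-1}\mathbb E\|Z^\chi\|_\infty\le C(\mathbb ED_k^2)^{1/4}\le C. \tag{5.4}$$
This is the second bound in (5.2).

*Step 2: a pathwise bound.* Let $f'_u$ be $f_u1_{\{\Gamma^{(u)}\le r\}}$ minus its conditional mean. Put
$$U_k=r^{-1}\Big\|\sum_Jf_u'\Big\|_\infty,\qquad\epsilon_k=r^{-1}\sum_J\|f_u-f_u'\|_\infty,\qquad\rho_k=r^{-3}\sum_J\mathbb E_k\|f'_u\|_\infty^3.$$
Summing geometric series,
$$\sum_k\mathbb E(\epsilon_k+\rho_k)\le C\sum_k\mathbb E\big[r\Gamma1_{\{\Gamma>r\}}+r^{-1}\Gamma^31_{\{\Gamma\le r\}}\big]\le C\,\mathbb E\Gamma^2\le C.$$
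Symmetrisation and Lemma 6 give $\mathbb E_kU_k\le C\sqrt{W_k}$. Apply (5.1) conditionally and integrate over $x\ge1+2\Lambda_k\ell(k)$. This shows that
$$\zeta_k:=\big(U_k-2\mathbb E_kU_k-1-2\Lambda_k\ell(k)\big)^+\quad\text{satisfies}\quad\mathbb E_k\zeta_k\le C\Lambda_k(e+k)^{-8/3}+C\rho_k.$$
Hence $\Xi=1+C\sup_k\sqrt{W_k}+\sum_k(\epsilon_k+\zeta_k)$ has mean at most $C$, and
$$e^{-\alpha k/2}\sup_{[k+1,k+2]}|Z^\chi|\le2\Lambda_k\ell(k)+\Xi\qquad\text{for all }k\ge0. \tag{5.5}$$
This gives the first bound in (5.2).

*Step 3: the discretisation error.* Apply Steps 1 and 2 to $\tilde\chi$, whose variation is at most $2V$. Let $g_i$ be the second moment of the variation of $\chi$ on $[i/q,(i+1)/q)$. Then $\sum_ig_i\le1$, and $\mathbb E\tilde\chi(x)^2\le g_i$ on that interval. By orthogonality,
$$\sum_J\mathbb E_kf_u(t)^2\le\sum_{i=0}^{q-1}g_i\,\mathbb E_k\Big[N\big(t-\tfrac iq\big)-N\big(t-\tfrac{i+1}q\big)\Big]\le\sup_{1/q\le x\le2}\mathbb E_k\Big[N(k+x)-N\big(k+x-\tfrac1q\big)\Big].$$
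For $x\in[0,2]$, the variable $N(k+x)-\mathbb E_kN(k+x)$ has second moment at most $\mathbb E|J|\,\mathbb EN(2)^2\le Cr^2$. By Borel–Cantelli and Lemma 4, $r^{-2}\mathbb E_kN(k+x)\to\kappa We^{\alpha x}$ a.s. By monotonicity this is uniform in $x\in[0,2]$. Thus
$$\limsup_k\Lambda_k^2\le CW/q\qquad\text{a.s.}$$
Together with (5.5), this proves the first part of (5.3).

Since $\sup_kW_k$ is integrable, we also have $\limsup\mathbb E\Lambda_k^2\le C/q$. Apply symmetrisation and Lemma 6 to the functions $f_u^21_{\{\Gamma^{(u)}\le K\}}$, whose variations are at most $2K^2$. This yields
$$\mathbb E_kD_k^2\le\Lambda_k^2+CK^2r^{-2}|J|^{1/2}+r^{-2}|J|\,\mathbb E[\Gamma^2;\Gamma>K].$$
Take expectations, let $k\to\infty$, and then let $K\to\infty$. We get $\limsup\mathbb ED_k^2\le C/q$, and (5.4) completes the proof. ∎

## 6. Proof of Theorem 2 and the rest of Theorem 1

**Step characteristics.** Let $\chi=\sum_{i=1}^k\eta^i1_{[a_i,a_{i+1})}$, where $\eta=(\eta^i)$ is a centred square-integrable vector. With $\mathbf S_n=\eta_1+\dots+\eta_n$,
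$$Z_t^\chi=\sum_i\big(\mathbf S^i_{N(t-a_i)}-\mathbf S^i_{N(t-a_{i+1})}\big). \tag{6.1}$$
Put $\mathbf B_t(y)=e^{-\alpha t/2}\mathbf S_{\lfloor ye^{\alpha t}\rfloor}$. By (F1), $\mathbf B_t$ converges stably to an independent Brownian motion $\mathbf B$ with the covariance of $\eta$. Strassen's LIL for i.i.d. square-integrable vectors [S64, P] gives
$$\mathbf B_t/\ell(t)\rightsquigarrow\mathbf K:=\Big\{y\mapsto\int_0^y\mathbb E[\eta\,h(z)]\,dz:\ \int_0^\infty\mathbb Eh(z)^2dz\le1\Big\}.$$
Define
$$\Phi_w(\mathbf f)(s)=e^{-\alpha s/2}\sum_i\big(f^i(\kappa we^{\alpha(s-a_i)})-f^i(\kappa we^{\alpha(s-a_{i+1})})\big).$$
By Lemma 4, $e^{-\alpha t}N(t+x)\to\kappa We^{\alpha x}$ locally uniformly a.s. All limit paths are continuous, so (6.1) gives
$$X^\chi(t+\cdot)\Rightarrow\Phi_W(\mathbf B)\ \text{ stably},\qquad X^\chi(t+\cdot)/\ell(t)\rightsquigarrow\Phi_W(\mathbf K).$$
For $w>0$, substitute $z=\kappa we^{\alpha x}$, so that $dz=(w/\beta)e^{\alpha x}dx$. This shows that $\Phi_w(\mathbf B)$ has covariance $(w/\beta)\langle\psi_s,\psi_{s'}\rangle$. With the isometry $g(x)=\sqrt{w/\beta}\,e^{\alpha x/2}h(z)$, it also shows that $\Phi_w(\mathbf K)=\sqrt{w/\beta}\,\mathcal K_\chi$. Since $\Phi_0=0$, (2.3) holds for step characteristics.

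**Approximation.** Let $\chi$ be admissible. The characteristics $\chi^{\langle j\rangle}(x)=\chi(x+j)1_{[0,1)}(x)$ are local, with variation at most $2|\chi|_j$. For each $t$, in $L^2$,
$$X^\chi(t)=\sum_je^{-\alpha j/2}X^{\chi^{\langle j\rangle}}(t-j).$$
We have $\ell(t-j)\le\ell(t)\ell(-j)$. By (2.2) and (5.2), the series therefore converges a.s. absolutely in the norm $\sup_t|\cdot|/\ell(t)$. This provides the càdlàg version.

Let $\chi^n(x)=\chi(\lfloor nx\rfloor/n)1_{[-n,n)}(x)$, a step characteristic. Use (5.3) for $-n\le j<n$ and (5.2) for the other $j$. For every $K$ we obtain
$$\lim_{n\to\infty}\limsup_{t\to\infty}\frac{|X^{\chi-\chi^n}(t)|}{\ell(t)}=0\ \text{ a.s.},\qquad\lim_{n\to\infty}\limsup_{t\to\infty}\mathbb E\sup_{|s|\le K}|X^{\chi-\chi^n}(t+s)|=0. \tag{6.2}$$
Let $\psi^n_s$ be the kernels of $\chi^n$. The norm $\|\psi_s-\psi_s^n\|$ does not depend on $s$. It tends to $0$ by (2.2), because
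$$\int_j^{j+1}\mathbb E\big(\chi(x)-\chi(\lfloor nx\rfloor/n)\big)^2dx\le\mathbb E|\chi|_j^2/n.$$
So $\mathcal K_{\chi^n}\to\mathcal K_\chi$ in the Hausdorff distance of the supremum norm. The set $\mathcal K_\chi$ is compact for locally uniform convergence, since $s\mapsto\psi_s$ is continuous and the unit ball of $\mathbb H$ is weakly compact. The first part of (6.2) now transfers the statement about limit sets from $\chi^n$ to $\chi$.

For weak convergence, realise $G^\chi$ and all the $G^{\chi^n}$ by evaluating one isonormal process on $\mathbb H$ at their kernels. The result for the step characteristic $\chi^n-\chi^{n'}$ and Fatou's lemma give
$$\mathbb E\sqrt{W/\beta}\cdot\mathbb E\sup_{|s|\le K}|G^{\chi^n}(s)-G^{\chi^{n'}}(s)|\le\liminf_t\mathbb E\sup_{|s|\le K}|X^{\chi^n-\chi^{n'}}(t+s)|.$$
By (6.2), the right side tends to $0$ as $n,n'\to\infty$. Hence $G^{\chi^n}$ converges locally uniformly in mean to a continuous version of $G^\chi$. The second part of (6.2) then transfers stable convergence from $\chi^n$ to $\chi$.

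Finally, $\max\{f(0):f\in\mathcal K_\chi\}=\|\psi_0\|$, which gives the scalar LIL. ∎

**Theorem 1(b) for $\sigma<\infty$.** The characteristic $\chi(x)=Ye^{\alpha x}1_{\{x<0\}}$ is admissible. By (3.1),
$$e^{\alpha t/2}(W-W_{t+s})=e^{-\alpha s/2}X^\chi(t+s).$$
By Theorem 2, the limit set consists of the functions $\sigma\sqrt{W/\beta}\int_s^\infty e^{-\alpha x/2}g(x)\,dx$, with $g$ deterministic and $\int g^2\le1$. The substitution $y=e^{-\alpha x}$ gives the stated form. Evaluation at $s=0$ gives the scalar LIL. ∎

## 7. Proof of Theorem 3

### 7.1 The mean

By analyticity and the Riemann–Lebesgue lemma, $1-m$ has finitely many zeros in each half-plane $\operatorname{Re}z\ge\theta$ with $\theta>\vartheta$. The only zero with $\operatorname{Re}z\ge\alpha$ is the simple zero $\alpha$. Thus $P$ and $Q$ are well-defined real exponential polynomials. They satisfy $\mu*P=P$ and $\mu*Q=Q$, because $\pi_\lambda-\mu*\pi_\lambda$ is the residue of the entire function $e^{zx}$.

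Choose $\theta\in(\vartheta,\alpha/2)$ such that there is no zero with $\theta\le\operatorname{Re}z<\alpha/2$, and let $\pi=\sum_\lambda\pi_\lambda$. Then
$$\nu(dx)=1_{\{x\ge0\}}\pi(x)\,dx+\nu_0(dx),\qquad\int_{[0,\infty)} e^{-\theta x}|\nu_0|(dx)<\infty. \tag{7.1}$$
This is the classical structure of a Volterra resolvent [GLS, Chapter 7]; we recall the argument. The Laplace transform of $\nu_0-\delta_0$ is $m/(1-m)$ minus its principal parts at the roots. It is therefore bounded and analytic on $\operatorname{Re}z\ge\theta$. By Wiener's lemma, on the boundary line it is the Fourier transform of some $h\in L^1(\mathbb R)$. The bounded analytic extension forces $h=0$ on $(-\infty,0)$, and uniqueness of Laplace transforms gives $\nu_0=\delta_0+e^{\theta x}h(x)\,dx$.

For a signed measure $\rho$ on $[0,\infty)$,
$$|\rho*g|_j\le\sum_{i\ge0}|\rho|([i,i+1))\,\big(|g|_{j-i}+|g|_{j-i-1}\big). \tag{7.2}$$
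Put $r=M-P-Q1_{[0,\infty)}$. For $t\ge0$, (7.1) gives
$$r(t)=(\nu_0*f)(t)-\int_0^\infty\pi(-y)f(t+y)\,dy.$$
Here $|\pi(-y)|\le Ce^{-\theta y}$ and $|f|_j\le C\min(e^{\vartheta j},e^{\alpha j})$. Hence $|r|_j\le Ce^{\theta j}$ for $j\ge0$. For $j<0$, (7.2) gives $|M|_j\le Ce^{\alpha j}$, and all exponents in $P$ have real part greater than $\alpha/2$. So for some $\varepsilon\in(0,\alpha/2-\theta)$,
$$|r|_j\le Ce^{\alpha j/2-\varepsilon|j|}\qquad(j\in\mathbb Z). \tag{7.3}$$

### 7.2 Reduction to centred characteristics

Put $\chi^c=1_{[0,\infty)}\cdot(\tilde\xi*Q)$ and
$$\chi=\chi_0+\tilde\xi*(M-P)-\chi^c=\chi_0+\tilde\xi*r-1_{[0,\infty)}\cdot\big(\tilde\xi*(Q1_{(-\infty,0)})\big).$$
By (H′), $\|(\xi+\mu)([i,i+1))\|_2\le Ce^{\vartheta i}$. By (7.2), (7.3) and Minkowski's inequality, the $L^2$ norm of $|\tilde\xi*r|_j$ is at most $Ce^{\alpha j/2-\varepsilon|j|}$. Since $|Q1_{(-\infty,0)}|_j\le Ce^{\theta j}$, the corresponding norm of the last term is at most $Ce^{\theta j}1_{\{j\ge-1\}}$. Thus $\chi$ is admissible.

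The limit defining $H$ exists a.s. and in $L^2$. Indeed,
$$\sum_{|u|=n}P(t-T(u))=P(t)+\sum_{|u|<n}(\tilde\xi_u*P)(t-T(u)).$$
The coefficient of each $t^ke^{\lambda t}$ on the right is a martingale in $n$. It is bounded in $L^2$ because $\int x^{2l}e^{-2x\operatorname{Re}\lambda}\nu(dx)<\infty$ for every $l\ge0$ when $\operatorname{Re}\lambda>\alpha/2$.

The function $g=M-P$ satisfies $g=f+\mu*g$. Hence $\chi+\chi^c=\varphi+\xi*g-g$, and telescoping gives
$$\sum_{|u|<n}(\chi+\chi^c)_u(t-T(u))=\sum_{|u|<n}\varphi_u(t-T(u))+\sum_{|u|=n}g(t-T(u))-g(t).$$
Moreover,
$$\mathbb E\sum_{|u|=n}|M(t-T(u))|\le\sum_{k\ge n}(\mu^{*k}*|f|)(t)\to0.$$
Letting $n\to\infty$, we obtain
$$Z_t^\varphi-H(t)=r(t)+Z_t^\chi+Z_t^{\chi^c}\qquad(t\ge0). \tag{7.4}$$
The series for $Z^f$ converges locally uniformly a.s., by the same estimate as for $|M|_j$. So all terms in (7.4) have càdlàg versions, and for these the identity holds for all $t\ge0$ simultaneously.

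In case (a), $\chi^c=0$. The assertion follows from (7.3), (7.4) and Theorem 2.

### 7.3 The critical case

By Theorem 2, $X^\chi(t)=O(\ell(t))$ a.s., which is negligible in case (b). It remains to study
$$e^{-\alpha t/2}Z_t^{\chi^c}=\sum_{\gamma,l}e^{i\gamma t}I^{\gamma,l}(t),\qquad I^{\gamma,l}(t)=\sum_{n\le N(t)}(t-T_n)^le^{-(\alpha/2+i\gamma)T_n}\eta_n^{\gamma,l}.$$
The vector $\eta=(\eta^{\gamma,l})$ is centred and square-integrable, and $\eta^{-\gamma,l}=\overline{\eta^{\gamma,l}}$. On extinction each $I^{\gamma,l}(t)$ is $O(t^d)$, hence negligible. On $\mathcal S$, Lemma 4 gives $e^{\alpha T_n}\sim n/(\kappa W)$.

*Truncation.* Let $\eta_n'$ be $\eta_n1_{\{|\eta_n|\le e^{\alpha T_n/2}\}}$ minus its conditional mean given $\mathcal A_{n-1}$. For every $c>0$,
$$\sum_nn^{-1/2}\,\mathbb E[|\eta|;|\eta|>c\sqrt n]<\infty.$$
So the series $\sum_ne^{-\alpha T_n/2}|\eta_n-\eta'_n|$ has summable conditional means, and it converges a.s. Replacing $\eta_n$ by $\eta'_n$ therefore changes $I^{\gamma,l}(t)$ by $O(t^l)$. We make this replacement.

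*Variances.* For $z\in\mathbb C^\Theta$ with $z_{-\gamma}=\bar z_\gamma$, define
$$\mathcal M^{z,l}(t)=\sum_{n\le N(t)}\sum_\gamma z_\gamma e^{-(\alpha/2+i\gamma)T_n}\eta_n'^{\,\gamma,l},\qquad I^{z,l}(t)=\sum_\gamma z_\gamma I^{\gamma,l}(t)=\int_{[0,t]}(t-s)^l\,d\mathcal M^{z,l}(s).$$
The summands of $\mathcal M^{z,l}$ are real, uniformly bounded martingale differences for $(\mathcal A_n)$. Their conditional variances are
$$e^{-\alpha T_n}\Big(\sum_{\gamma,\gamma'}z_\gamma\bar z_{\gamma'}e^{-i(\gamma-\gamma')T_n}\,\mathbb E\big[\eta^{\gamma,l}\overline{\eta^{\gamma',l}}\big]+o(1)\Big).$$
For real $y$, integration by parts and Lemma 4 give
$$\int_{[0,t]}e^{-(\alpha+iy)s}\,dN(s)=\frac W\beta\,t\,1_{\{y=0\}}+o(t)\qquad\text{a.s.}$$
So the sum of the conditional variances up to $N(t)$ is
$$c_{z,l}\,t+o(t),\qquad c_{z,l}=\frac W\beta\sum_\gamma|z_\gamma|^2\,\mathbb E|\eta^{\gamma,l}|^2, \tag{7.5}$$
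uniformly for bounded $z$. If the sum defining $c_{z,l}$ is zero, then $\mathcal M^{z,l}\equiv0$.

*The LIL.* Consider a martingale with uniformly bounded differences whose accumulated conditional variances $V_n$ tend to infinity. By Strassen's invariance principle [S67, Theorem 4.4], on an extended space it equals $B(V_n)+o(\sqrt{V_n})$ a.s. for a Brownian motion $B$. We apply this to $\mathcal M^{z,l}$, continued by independent signs after extinction. By (7.5) and Strassen's LIL for $B$,
$$\mathcal M^{z,l}(t\,\cdot)/\sqrt{2t\log\log t}\rightsquigarrow\sqrt{c_{z,l}}\;\mathcal K.$$
For $l\ge1$ we have $I^{z,l}(t)=l\int_0^t(t-s)^{l-1}\mathcal M^{z,l}(s)\,ds$. The maximum of $\int_0^1(1-y)^lf'(y)\,dy$ over $f\in\mathcal K$ is $(2l+1)^{-1/2}$. Hence, with $h_l(t)=\sqrt{2t^{2l+1}\log\log t}$, almost surely
$$\limsup_{t\to\infty}\frac{\pm I^{z,l}(t)}{h_l(t)}=\sqrt{\frac{c_{z,l}}{2l+1}},\qquad\sup_{|s|\le K}|I^{z,l}(t+s)-I^{z,l}(t)|=o(h_l(t)) \tag{7.6}$$
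for every $K$. For $l=0$, the second statement follows from the continuity of the limit paths. For $l\ge1$, the supremum is at most $Ct^{l-1}\sup_{y\le t+K}|\mathcal M^{z,l}(y)|$.

By (7.6), the terms with $l<d$ are $o(t^{d+1/2})$ a.s., and every $I^{\gamma,d}$ is $O(h_d)$. On the compact set of $z$ with all $|z_\gamma|=1$, the upper limit in (7.6) for $l=d$ equals $\sqrt{vW}$. Approximating $(e^{i\gamma t})_\gamma$ by the points of finer and finer finite nets in this set gives
$$\limsup_{t\to\infty}\pm F(t)/h_d(t)\le\sqrt{vW}.$$

For the reverse inequality take $z_\gamma\equiv1$, and choose times along which the upper limit in (7.6) is approached. For each $\delta>0$, the set $\{t:\max_\gamma|e^{i\gamma t}-1|<\delta\}$ has bounded gaps, by almost periodicity. Move each chosen time by a bounded amount into this set. By (7.6), this does not change the limit of $I^{z,d}/h_d$. At the new times, $|F-I^{z,d}|/h_d$ is eventually at most a random constant times $\delta$. Letting $\delta\downarrow0$ proves the LIL.

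*Weak convergence.* By (7.5) and Lenglart's inequality,
$$\sup_{y\le t+K}|\mathcal M^{z,d}(y)|=O_{\mathbb P}(\sqrt t),\qquad\sup_{|s|\le K}|\mathcal M^{z,d}(t+s)-\mathcal M^{z,d}(t)|=o_{\mathbb P}(\sqrt t).$$
Therefore, locally uniformly in $s$,
$$t^{-d-1/2}F(t+s)=\sum_\gamma e^{i\gamma s}\zeta_\gamma(t)+o_{\mathbb P}(1),\qquad\zeta_\gamma(t)=t^{-d-1/2}e^{i\gamma t}I^{\gamma,d}(t).$$
For fixed $z$ as above, $\sum_\gamma z_\gamma\zeta_\gamma(t)$ is a sum of $(\mathcal A_n)$-martingale differences bounded by $Ct^{-1/2}$. By (7.5), applied to $(z_\gamma e^{i\gamma t})_\gamma$, the sum of their conditional variances tends to
$$c_{z,d}\int_0^1(1-y)^{2d}dy=W\sum_\gamma|z_\gamma|^2v_\gamma.$$
The stable martingale central limit theorem [HH, Corollary 3.1] and the Cramér–Wold device give $(\zeta_\gamma(t))_\gamma\Rightarrow\sqrt W(\zeta_\gamma)_\gamma$ stably. Here $(\zeta_\gamma)$ is an independent centred Gaussian vector with
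$$\mathbb E\Big(\sum_\gamma z_\gamma\zeta_\gamma\Big)^2=\sum_\gamma|z_\gamma|^2v_\gamma.$$
By polarisation, $G(s)=\sum_\gamma e^{i\gamma s}\zeta_\gamma$ has the stated covariance. ∎
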